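\documentclass{amsart}
\usepackage{amssymb}

\title[Vanishing results for root system toric varieties]{Vanishing Results for Globally Generated Line Bundles on Toric Varieties Associated to Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{thme}{Theorem E}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Conv}{\operatorname{Conv}}

\begin{document}

\begin{abstract}
Let $V_G$ be the toric variety of the Weyl fan of a reductive group $G$. Each Levi subgroup defines a subvariety of $V_G$. Gashi showed that the sections of a globally generated line bundle restrict surjectively to these subvarieties when $G=GL_n$, and later for every $G$ when the bundle comes from a Weyl orbit.

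We determine exactly which globally generated line bundles have this property when $G$ is classical or of type $G_2$. In all types, we classify the Levi subgroups for which it always holds, we prove it for every bundle whose polytope looks like a Weyl polytope near each vertex, and we show that it is equivalent to the surjectivity of multiplication by every globally generated bundle.
\end{abstract}

\maketitle

\section*{Introduction}

Kottwitz and Rapoport \cite{KR} reduced the converse to Mazur's inequality for a split group to a statement about lattice points (see \cite[\S4]{Ko1}). The statement says that when the convex hull of a Weyl orbit is projected along the coroots of a Levi subgroup, every lattice point of the image lifts to a lattice point of the polytope. They proved it for $GL_n$ and $GSp_{2n}$, and Lucarelli \cite{Lu} proved it for the classical groups. Gashi \cite{G1} interpreted it as a cohomology vanishing on the toric variety $V_G$ of the Weyl fan and proved it for $G_2$. After a partial result in \cite{G2}, he proved it for all groups in \cite{G3}.

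Weyl orbits account for very few of the globally generated line bundles on $V_G$. The others correspond to arbitrary positive orthogonal sets. The main result of \cite{G1} is that for $GL_n$ the lifting statement holds for all of them. It is also pointed out there that this fails for $G_2$ and for the other classical groups, and it is suggested that it holds only in type $A$. The purpose of this paper is to find the actual range of validity of that theorem.

The basic obstruction can be seen in the root system $B_2$, whose root lattice is $\Z^2$. Let $P$ be the segment from $0$ to the long root $e_1+e_2$, and project along $e_1-e_2$. The line $x_1+x_2=1$ contains lattice points and meets $P$, but only in $(\frac12,\frac12)$. So lifting fails. We prove that for $B_n$ this is the only obstruction: lifting holds for all Levi subgroups if and only if no face attached to a Levi subgroup of type $B_2$ is such a segment (Corollary \ref{typeB}). Theorem B gives a criterion of this kind for every classical group, and Theorem D gives one for $G_2$.

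Theorems A, C and E hold for every group. Theorem A lists the Levi subgroups for which lifting holds for all positive orthogonal sets; in particular it confirms the suggestion of \cite{G1}. Theorem C extends the theorem of \cite{G3}, which is used in its proof, to a class of polytopes with no global symmetry. Theorem E relates lifting to the multiplication of sections. For $F_4$, $E_6$, $E_7$ and $E_8$ our description of the individual line bundles is not complete. There we obtain a necessary and sufficient local condition only when the edges of the polytope have length at least $3$, $2$, $3$ and $5$, respectively (Theorem D).

Multiplication maps on $V_G$ have been studied before. In type $A$ their surjectivity follows from Edmonds' polymatroid intersection theorem \cite{Ed}; see also \cite{Ho}. Gashi and Schedler \cite{GS} proved it in all types for what they call special ample bundles. It can fail for globally generated bundles in type $B$ (see e.g.\ \cite{Va}). Our use of the pairings between roots and rays of the fan is related to Payne's criterion for Frobenius splittings \cite{Pa}, although no splittings are used here.

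Section 1 fixes notation and states the results. Section 2 contains general facts about lifting and the proof of Theorem E. Section 3 describes a minimal failure of lifting, and the remaining proofs rest on that description. Theorems A and B are proved in Section 4, Theorem C in Section 5, and Theorem D in Section 6.

\section{Set-up and main results}

Let $G$ be a split connected reductive group with split maximal torus $T$, and put $X=X_*(T)$. Let $R\subset X$ be the set of coroots of $G$, that is, the root system of the dual group. The word \emph{root} will mean an element of $R$, and all Cartan types refer to $R$. Simple roots are numbered as in \cite{Bo}. Let $Q$ be the root lattice and $W$ the Weyl group, and give $E=Q\otimes\R$ a $W$-invariant inner product.

The Weyl fan lies in $E^*$. The primitive generators of its rays are the $W$-conjugates of the fundamental coweights $\omega_i$; we call them \emph{ray generators}. Let $m$ be the largest value of a ray generator on a root, which is the largest coefficient in a highest root. Thus $m\le2$ if all components of $R$ are classical, and $m=3,4,3,4,6$ for $G_2,F_4,E_6,E_7,E_8$.

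A \emph{positive orthogonal set} is a family of points $x_B\in X$, indexed by the Borel subgroups containing $T$, with the following property. For adjacent $B,B'$, the difference $x_B-x_{B'}$ is a non-negative integer multiple of the root that is positive for $B$ and negative for $B'$. Let $M\supset T$ be a Levi subgroup, let $X_M$ be the quotient of $X$ by the coroot lattice of $M$, and let $\varphi_M:X\to X_M$ and $pr_M:X\otimes\R\to X_M\otimes\R$ be the projections. With $P=\Conv(x_B)$, the lifting statement is
\begin{equation}\label{lift}
\varphi_M\bigl(P\cap(x_B+Q)\bigr)=\bigl\{\nu\in\varphi_M(x_B+Q):\ \nu\otimes1\in pr_M(P)\bigr\}.
\end{equation}
The coset $x_B+Q$ does not depend on $B$. For $G_2$ and $GL_n$, \eqref{lift} is the identity in Theorems A and B of \cite{G1}. We shall use the following result.

\begin{proposition}[{\cite[Theorem 1.2]{G3}}]\label{gashi}
If $(x_B)$ arises from a Weyl orbit, so that $P=\Conv(W\mu)$ with $\mu\in X$, then \eqref{lift} holds for every $M$.
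\end{proposition}

After a translation we may assume that all $x_B$ lie in $Q$. The polytopes $P$ that arise in this way are the polytopes with vertices in $Q$ and edges parallel to roots. We call them \emph{positive polytopes}. They are stable under sums, negation and passage to faces. An edge $[x,x+\ell\beta]$ with $\beta\in R$ and $\ell>0$ has \emph{length} $\ell$, which is an integer. For a vertex $x$, let $C_x$ be the cone generated by $P-x$. For $v\in E^*$, put $h(v)=\max_Pv$, let $P^v$ be the face on which this maximum is attained, and put $R_v=\{\beta\in R:v(\beta)=0\}$. The function $h$ is linear on each cone of the Weyl fan.

A \emph{flat} is a subspace $F\subset E$ spanned by roots, and a \emph{lattice flat} is a translate of a flat by an element of $Q$. Every base of $R\cap F$ extends to a base of $R$, so $Q_F=Q\cap F$ is the root lattice of $R\cap F$. Levi subgroups $M\supset T$ correspond bijectively to flats $U_M$, where $U_M$ is spanned by the coroots of $M$.

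\begin{definition}
A convex set $K\subset E$ is \emph{saturated along} a flat $U$ if every lattice flat $q+U$ that meets $K$ contains a point of $K\cap Q$. It is \emph{saturated} if it is saturated along every flat.
\end{definition}

So \eqref{lift} says that $P$ is saturated along $U_M$.

We recall the toric meaning of this condition from \cite[\S23]{Ko2} and \cite[\S1]{G1}. The variety $V_G$ is the complex toric variety with the Weyl fan and character lattice $Q$. The polytope $P$ defines a globally generated line bundle $\cL$, and every such bundle arises in this way. The cones of the fan that annihilate $U_M$ define a smooth toric variety $Y_M\subset V_G$; let $\cJ_M$ be its ideal sheaf. The spaces $H^0(V_G,\cL)$ and $H^0(Y_M,\cL)$ have bases indexed by $P\cap Q$ and by the right side of \eqref{lift}, and restriction is given by $\varphi_M$. The higher cohomology of $\cL$ vanishes on both varieties \cite[\S3.5]{Fu}. Therefore
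\[
P\text{ is saturated along }U_M\iff H^i(V_G,\cJ_M\otimes\cL)=0\text{ for all }i>0 .
\]
Each theorem below is thus also a statement about this vanishing.

Call a flat $F$ \emph{unimodular} (in $R$) if $Q\cap(F+U)=Q_F+Q_U$ for every flat $U$. This says exactly that $F$ is saturated.

\begin{thma}
The identity \eqref{lift} holds for a given $M$ and all positive orthogonal sets if and only if $U_M$ is unimodular. A flat is unimodular if and only if its part in each irreducible component of $R$ is. If $R$ is irreducible, a flat $F$ is unimodular exactly in the following cases:
\begin{itemize}
\item[(a)] $F=0$ or $F=E$;
\item[(b)] $R$ is of type $A$;
\item[(c)] $F$ is conjugate to the span of the simple roots that remain after deleting one or two simple roots whose coefficient in the highest root is $1$;
\item[(d)] $R$ is of type $B_n$ and $F$ is spanned by short roots.
\end{itemize}
\end{thma}

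Outside type $A$, the non-trivial cases are therefore
\begin{gather*}
B_k\subset B_n,\qquad A_{n-1}\subset C_n,\qquad D_{n-1},\,A_{n-1},\,A_{n-2}\subset D_n,\\
D_5,\,D_4\subset E_6,\qquad E_6\subset E_7,
\end{gather*}
with the embeddings described in (c) and (d).

For a positive polytope $P$, let $F_v$ be the linear space parallel to the face $P^v$. It is a flat of the root system $R_v$. Consider the condition
\begin{equation}\tag{U}
F_v\text{ is unimodular in }R_v\text{ for every }v\in E^*.
\end{equation}
This is one condition for each parabolic subgroup containing $T$, and each can be read off from Theorem A. It depends only on which of the points $x_B$ coincide.

\begin{thmb}
Suppose that all components of $R$ are of type $A$, $B$, $C$ or $D$. For a positive polytope $P$ the following are equivalent:
\begin{itemize}
\item[(i)] $P$ is saturated, that is, \eqref{lift} holds for every $M$;
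\item[(ii)] $kP$ is saturated for some integer $k\ge1$;
\item[(iii)] $P$ satisfies \textup{(U)}.
\end{itemize}
\end{thmb}

In type $A$ condition (U) always holds, and we recover \cite[Theorem B]{G1}.

\begin{corollary}\label{typeB}
In type $B_n$, a positive polytope $P$ is saturated if and only if there is no $v$ such that $R_v$ is of type $B_2$ and $P^v$ is a segment parallel to a long root.
\end{corollary}

Call $P$ \emph{parabolic} if for each vertex $x$ the set $\{B:x_B=x\}$ consists of all the Borel subgroups, containing $T$, of some parabolic subgroup. Equivalently, for each vertex $x$ there is $u_x\in E^*$ such that
\begin{equation}\label{parab}
C_x\text{ is generated by }\{\beta\in R:u_x(\beta)<0\}.
\end{equation}
The type of the parabolic subgroup may change from vertex to vertex. The polytopes of Weyl orbits and of ample line bundles are parabolic. So is the zonotope $\sum_{\beta\in R^+\setminus R'}[0,n_\beta\beta]$, for any root subsystem $R'\subset R$ and any positive integers $n_\beta$.

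\begin{thmc}
For every $G$, each parabolic positive polytope is saturated.
\end{thmc}

\begin{thmd}
Let $P$ be a positive polytope.
\begin{itemize}
\item[(i)] If $P$ is saturated, then so is every cone $C_x$. The converse holds if all edges of $P$ have length at least $m-1$. In particular, if one multiple of $P$ is saturated, then $kP$ is saturated for all positive integers $k\ge m-1$.
\item[(ii)] For $R=G_2$, $P$ is saturated if and only if it is a point, or a polygon in which no edge parallel to a long root is adjacent to an acute angle.
\end{itemize}
\end{thmd}

\begin{thme}
For every $G$, a positive polytope $P$ is saturated if and only if
\[
H^0(V_G,\cL)\otimes H^0(V_G,\cL')\longrightarrow H^0(V_G,\cL\otimes\cL')
\]
is surjective for every globally generated line bundle $\cL'$. Sums of saturated positive polytopes are saturated.
\end{thme}

\section{Some general facts about saturated sets}

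We shall use twice the following remark. Every point of a lattice flat $A$ lies in a positive polytope contained in $A$, namely in a translate of a large sum of root segments.

\begin{lemma}\label{meet}
Let $K$ be a saturated convex set and $P'$ a positive polytope. If $K\cap P'$ is non-empty, then it contains a point of $Q$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a face of $P'$ of least dimension that meets $K$. Its affine span $A$ is a lattice flat. The convex set $K\cap A$ meets $\Gamma$ and misses the relative boundary of $\Gamma$, so it is contained in $\Gamma$. Since $K$ is saturated, $K\cap A$ contains a point of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem E]
Surjectivity for all $\cL'$ means that
\begin{equation}\label{sum}
(P+P')\cap Q=(P\cap Q)+(P'\cap Q)
\end{equation}
for all positive polytopes $P'$. If $P$ is saturated and $z\in(P+P')\cap Q$, apply Lemma \ref{meet} to $P$ and $z-P'$. This gives \eqref{sum}.

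Conversely, assume \eqref{sum}, and let $A$ be a lattice flat meeting $P$. Choose a positive polytope $P''\subset A$ that meets $P$. Applying \eqref{sum} to the point $0\in P-P''$ gives a lattice point in $P\cap P''$.

Finally, if $P_1$ and $P_2$ are saturated, two applications of \eqref{sum} show that $P_1+P_2$ also satisfies \eqref{sum}.
\end{proof}

\begin{lemma}\label{necessary}
For any $R$, a saturated positive polytope $P$ satisfies \textup{(U)}, and its cones $C_x$ are saturated.
\end{lemma}

\begin{proof}
By Theorem E, $kP$ is saturated for all $k\ge1$. So $C_x=\bigcup_kk(P-x)$ is saturated.

Now let $U$ be a flat of $R_v$ and let $q\in Q\cap(F_v+U)$. Choose $f\in F_v$ with $q-f\in U$. For suitable large $k$ there is $y\in Q$ such that $y$ and $y+f$ lie in $kP^v$. The lattice flat $y+q+U$ contains $y+f$, so it contains a point $z\in kP\cap Q$. Since $v(z)=v(y)$, the point $z$ lies in $kP^v$. Thus $z-y\in Q_{F_v}$ and $q-(z-y)\in Q_U$.
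\end{proof}

\section{The key lemma}

Suppose that a positive polytope $P$ is not saturated. Then there is a lattice flat $A$ of positive dimension that is minimal, for inclusion, among the lattice flats meeting $P$. Let $U$ be the flat parallel to $A$, and put $K=P\cap A$. By minimality, $K$ contains no point of $Q$. Choose a base $\Delta_U$ of $R\cap U$, extend it to a base of $R$, fix $\alpha\in\Delta_U$, and let $\omega$ be the fundamental coweight dual to $\alpha$.

\begin{lemma}\label{key}
After translating $P$ and $A$ by an element of $Q$, we have $A=U$ and $\omega(K)=[a,b]$ with
\[
\frac1m\le a\le b\le1-\frac1m .
\]
Moreover, there are ray generators $\eta^\pm$ and integers $1\le m^\pm\le m$ such that the linear forms $v^\pm=\eta^\pm/m^\pm$ satisfy
\[
v^\pm|_U=\pm\omega|_U,\qquad h(v^+)=b,\qquad h(v^-)=-a .
\]
\end{lemma}

\begin{proof}
First translate so that $A=U$. Let $U'$ be the span of $\Delta_U\setminus\{\alpha\}$. For $n\in\Z$, the set $U\cap\{\omega=n\}=n\alpha+U'$ is a smaller lattice flat, so it misses $P$. Translating by a multiple of $\alpha$, we may assume that $\omega(K)=[a,b]\subset(0,1)$.

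By linear programming duality there is $v\in E^*$ with $v|_U=\omega|_U$ and $h(v)=b$. The annihilator of $U'$ contains $v$ and is a union of cones of the Weyl fan. So we can write $v=\sum c_j\eta_j$ with all $c_j>0$, where the $\eta_j$ are ray generators of one cone and vanish on $U'$.

Choose $p\in K$ with $\omega(p)=b$. Then
\[
\sum c_j\eta_j(p)=b=h(v)=\sum c_jh(\eta_j),
\]
and so $\eta_j(p)=h(\eta_j)$ for every $j$. Since $v(\alpha)=1$, some $\eta_j$ is positive on $\alpha$. Call it $\eta^+$, and put $m^+=\eta^+(\alpha)$. Then $1\le m^+\le m$ and $\eta^+|_U=m^+\omega|_U$. Hence $h(\eta^+)=m^+b$. This number is an integer, so $b\le1-1/m^+\le 1-1/m$.

The same argument for $-\omega$ gives $\eta^-$ and $m^-$. It shows that $m^-a$ is an integer, so $a\ge1/m$.
\end{proof}

We keep this notation whenever the lemma is applied, and we put $v^0=v^++v^-$. The form $v^0$ vanishes on $U$, which meets $P$. Therefore $h(v^0)\ge0$.

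\section{Proofs of Theorems A and B}

\subsection{Reduction to unimodular flats}
If $U_M$ is unimodular, then every lattice flat parallel to $U_M$ is saturated. Lemma \ref{meet} then gives \eqref{lift} for all $P$. Conversely, suppose that every positive polytope is saturated along $U_M$. A lattice flat that meets $U_M$ contains a positive polytope that meets $U_M$, and hence contains a point of $Q\cap U_M$. So $U_M$ is unimodular.

Flats and their lattices split over the irreducible components of $R$. It remains to prove the classification for irreducible $R$.

\subsection{The listed flats are unimodular}
We must show that for each flat $U$ the image of $Q_U$ in $Q/Q_F$ is primitive, that is, has torsion-free quotient. Case (a) is clear.

In case (b), $F$ corresponds to a partition of the coordinates. Summing over each part identifies $Q/Q_F$ with a root lattice of type $A$, and roots go to roots or to $0$. In case (c), $Q/Q_F$ is $\Z$ or $\Z^2$, and the roots map into $\{0,\pm1\}$ or into $\{0,\pm(1,0),\pm(0,1),\pm(1,1)\}$. These again are root systems of type $A$ together with $0$. Any set of roots of type $A$ generates a primitive sublattice, which settles both cases.

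For (d), and for later use, recall the flats of $B_n$, $C_n$ and $D_n$. Up to changes of sign of the coordinates, a flat is given by a partition of $\{1,\dots,n\}$ into \emph{blocks}. At most one block $S$ is \emph{full} and contributes the summand $\R^S$; in type $D$ a full block has at least two elements. Every other block $S$ is \emph{balanced} and contributes $\{x\in\R^S:\sum x_i=0\}$.

In case (d), $Q=\Z^n$, and the map $Q\to Q/Q_F$ deletes some coordinates. The lattice of a block of $U$ either is unchanged or maps onto the full lattice on the remaining coordinates of that block. So the image of $Q_U$ is primitive.

\subsection{There are no other unimodular flats}
Let $F\ne0,E$ be unimodular. We use the following consequence of the definition.
\begin{itemize}
\item[$(*)$] If $U$ is a flat and a linear form $u$ maps $Q_F+Q_U$ into $d\Z$, then it maps every root of $F+U$ into $d\Z$.
\end{itemize}
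In the classical types, let $S$ be a block that contributes a non-zero summand to $F$, and take $u=\sum_{i\in S}x_i$ and $d=2$. We may assume that $1\in S$, and that $2\in S$ if $|S|\ge2$.

\emph{Type $B_n$.} If $S$ is balanced, then $U=\R(e_1+e_2)$ and the root $e_1$ contradict $(*)$. So $F$ is a coordinate subspace, as in (d).

\emph{Type $C_n$.} Here $u$ is even on $Q_F$. Suppose that $k\notin S$. Take $U=\R e_k$ if $S$ is full, and $U=\R(e_1+e_2)+\R e_k$ otherwise. Then $u$ is even on $Q_U$, and the root $e_1+e_k$ contradicts $(*)$. So $S=\{1,\dots,n\}$, and $F$ is of type $A_{n-1}$, as in (c).

\emph{Type $D_n$.} Again $u$ is even on $Q_F$. Suppose that $k,l\notin S$ are distinct. Then $U=\R(e_1+e_2)+\R e_k+\R e_l$ and the root $e_1+e_k$ contradict $(*)$. So $|S|\ge n-1$. This leaves the flats of types $D_{n-1}$, $A_{n-1}$ and $A_{n-2}$ described in (c).

In the exceptional types, let $I$ index the simple roots. We may assume that $F$ is spanned by the $\alpha_j$ with $j\in J$, where $\emptyset\ne J\ne I$. Let $\theta$ be the highest root.

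\emph{Type $G_2$.} For $i\notin J$ we have $d=\omega_i(\theta)\ge2$. So $u=\omega_i$, $U=\R\theta$ and the root $\alpha_i$ contradict $(*)$.

\emph{Type $F_4$.} For $I'\subset I$, the span of the simple roots in $J\cap I'$ is unimodular in the subsystem $R_{I'}$. Indeed, if $q$ and $U$ lie in the span of $R_{I'}$ and $q=f+y$ with $f\in Q_F$ and $y\in Q_U$, then $f$ also lies in that span.

Apply this to $I'=\{1,2,3\}$, of type $B_3$, and to $I'=\{2,3,4\}$, of type $C_3$. It follows that $J=\{2,3,4\}$ or $J=\{3,4\}$. Here $\theta=2\alpha_1+3\alpha_2+4\alpha_3+2\alpha_4$. In the first case take $u=\omega_1$, $d=2$ and $U=\R\theta$. In the second take $u=\omega_2$, $d=3$ and $U=\R\theta+\R\alpha_1$, which is a flat of type $A_2$ with $Q_U=\Z\theta+\Z\alpha_1$. In both cases $F+U=E$, and $(*)$ fails.

\emph{Type $E_n$.} At most two simple roots have coefficient $1$ in $\theta$. So it suffices to exclude an index $i\notin J$ with $\omega_i(\theta)\ge2$. For such an $i$ define $I'$ as follows:
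\[
\begin{array}{c|ccccc}
i&4\le i<n&3&2&1&8\\ \hline
I'&\{2,\dots,i+1\}&\{1,\dots,5\}&\{1,\dots,6\}&\{1,\dots,7\}&\{1,\dots,8\}
\end{array}
\]
The system $R_{I'}$ is irreducible of type $D$ or $E$. Its highest root $\theta'$ satisfies $\langle x,\theta'^\vee\rangle=\omega_i(x)$ for $x\in R_{I'}$, and $I'$ meets every connected component of $I\setminus\{i\}$. Conjugating $F$ by the Weyl group of $I\setminus\{i\}$, which fixes $\omega_i$, we may assume that $F$ contains a root $\beta\in R_{I'}$. Since $\omega_i$ vanishes on $F$, this root is orthogonal to $\theta'$.

There are $\beta',\beta''\in R_{I'}$ such that $\theta',\beta,\beta',\beta''$ are mutually orthogonal and $\gamma=\frac12(\theta'+\beta+\beta'+\beta'')$ is a root. In type $D$ this is clear in coordinates. In type $E$ it follows because $\theta'$ lies in a subsystem of type $D_4$, and the roots orthogonal to $\theta'$ form one orbit under the stabilizer of $\theta'$.

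Let $U$ be spanned by $\theta',\beta',\beta''$. It is of type $3A_1$, so these three roots generate $Q_U$. Then $\omega_i$ is even on $Q_F+Q_U$, while $\gamma\in F+U$ and $\omega_i(\gamma)=1$. This contradicts $(*)$ and completes the proof of Theorem A. \qed

\subsection{Proof of Theorem B}
The implication (i)$\Rightarrow$(ii) is trivial. Since (U) is unchanged by scaling, (ii)$\Rightarrow$(iii) follows from Lemma \ref{necessary}.

Assume (U), and suppose that $P$ is not saturated. We use the notation of Section 3. Since $m\le2$, Lemma \ref{key} forces $a=b$. This holds for every choice of $\alpha\in\Delta_U$, so $K$ is a single point $p$.

Let $\Gamma$ be the face of $P$ that contains $p$ in its relative interior, and let $F$ be the flat parallel to $\Gamma$. The cone $C$ generated by $P-p$ is polyhedral, and its largest linear subspace is $F$. Since $P\cap U=\{p\}$, we have $C\cap U=0$. Hence $F\cap U=0$, and the pointed cone $C/F$ meets $(F+U)/F$ only in $0$. So there is a linear form $v$ that vanishes on $F+U$ and is negative on $C\setminus F$. Then $P^v=\Gamma$, $F_v=F$, and $U$ is a flat of $R_v$.

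A vertex $x$ of $\Gamma$ satisfies $x=(x-p)+p\in Q\cap(F+U)$. By (U), $x\in Q_F+Q_U$. Since the sum $F+U$ is direct, $p\in Q_U$. But $K$ contains no point of $Q$, a contradiction. \qed

\subsection{Proof of Corollary \ref{typeB}}
The condition is necessary by Theorems A and B. Conversely, suppose that (U) fails at $v$. By Theorem A, $F_v$ has a balanced block $S$ with $|S|\ge2$ inside the component of $R_v$ of type $B$. After changing signs, $u=\sum_{i\in S}x_i$ is constant on $P^v$, and $P^v$ has an edge parallel to $e_i-e_j$ with $i,j\in S$.

The linear forms whose maximum on $P^v$ is attained exactly on this edge form a non-empty open subset of the annihilator of $e_i-e_j$. This subset is stable under adding multiples of $u$. It therefore contains a form $v'$ that vanishes on $e_i$ and $e_j$, and on no root outside their span. For small $\epsilon>0$, the system $R_{v+\epsilon v'}$ is of type $B_2$ and $P^{v+\epsilon v'}$ is the chosen edge. \qed

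\section{Proof of Theorem C}

Throughout this section $P$ is parabolic. By \eqref{parab}, a root $\gamma$ lies in $C_x$ if and only if $u_x(\gamma)<0$. If $u_x(\gamma)=0$, then $C_x$ is stable under the reflection $s_\gamma$.

\begin{lemma}\label{step}
If $x$ is a vertex of $P$ and $\gamma\in R\cap C_x$, then $x+\gamma\in P$.
\end{lemma}

\begin{proof}
It suffices to show that $h(v)\ge v(x)+v(\gamma)$ for every $v$ with $v(\gamma)>0$. Fix $v$ and $\gamma$, and argue by descending induction on $v(x)$, over the vertices with $\gamma\in C_x$. Since $\gamma\in C_x$, the vertex $x$ does not maximize $v$. So there is an edge from $x$ to $x'=x+\ell\beta$, with $\beta\in R$, $\ell\ge1$ and $v(\beta)>0$. If $\gamma=\beta$ the inequality is clear, and if $\gamma\in C_{x'}$ it follows by induction. Assume that neither holds.

Choose $w\in E^*$ with $P^w=[x,x']$. Then $w(\beta)=0$, $w(\gamma)<0$, and $w\le0$ on $C_{x'}$. Hence $-\gamma\notin C_{x'}$. Therefore $u_{x'}(\gamma)=0$, and $s_\gamma$ preserves $C_{x'}$. Put $n=\langle\beta,\gamma^\vee\rangle$. The root $s_\gamma(-\beta)=-\beta+n\gamma$ is the direction of an edge at $x'$, and applying $w$ shows that $n\ge0$.

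If $n=0$, then the maximum of $w\circ s_\gamma$ on $C_{x'}$ is attained exactly on the ray through $-\beta$. So $w\circ s_\gamma$ is maximized on $P$ along $[x,x']$. This is impossible, because $w\circ s_\gamma$ is positive on $\gamma\in C_x$. Hence $n\ge1$. The point $x'-\beta+n\gamma$ lies in $P$, and $v$ is at least $v(x)+v(\gamma)$ there.
\end{proof}

\begin{lemma}\label{cone}
Every lattice flat $A$ that meets $C_x$ contains a sum, possibly empty, of roots lying in $C_x$.
\end{lemma}

\begin{proof}
Choose $\mu\in Q$ such that $\langle\mu,\beta^\vee\rangle$ and $u_x(\beta)$ have the same sign for every root $\beta$. For $\beta\in R\cap C_x$, the vector $s_\beta\mu-\mu$ is a positive multiple of $\beta$. After replacing $\mu$ by a large multiple, we may therefore assume that $\mu+A$ meets $\Conv(W\mu)$. By Proposition \ref{gashi}, $\mu+A$ contains a point $\lambda\in Q\cap\Conv(W\mu)$.

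This point is a weight of the irreducible representation with extreme weight $\mu$ of the semisimple Lie algebra with root system $R$. The line of weight $\mu$ is stable under the parabolic subalgebra whose roots satisfy $u_x\ge0$. By the Poincar\'e--Birkhoff--Witt theorem, $\lambda-\mu$ is a sum of roots with $u_x<0$.
\end{proof}

Suppose now that $P$ is not saturated, and apply Lemma \ref{key}. Let $H$ be the set $\{v^0\ge0\}$; it is stable under translation by $U$ and contains $U$. On $P\cap H$ we have $a\le-v^-\le v^+\le b$. Since $b-a<1$, it follows that
\begin{equation}\label{thin}
\text{if }y,y'\in P\cap H\text{ and }y-y'\in Q_U,\text{ then }\omega(y-y')=0 .
\end{equation}
Let $R_0$ be the irreducible component of $R\cap U$ that contains $\alpha$. Let $U_0$ be its span and $W_0$ its Weyl group, and write $U=U_0\oplus U_1$, where the flat $U_1$ is spanned by the other components. Because $R_0$ is irreducible, the roots $\gamma\in R_0$ with $\omega(\gamma)\ne0$ span $U_0$. We shall show that a lattice flat parallel to $U_1$ and contained in $U$ meets $P$. This contradicts the minimality of $A=U$.

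\emph{Step 1. For a vertex $x\in H$, the cone $C_x$ is stable under $W_0$.} It suffices to show that $u_x$ vanishes on $U_0$. If it does not, there is $\gamma\in R_0$ with $\omega(\gamma)\ne0$ and $u_x(\gamma)<0$. By Lemma \ref{step}, both $x$ and $x+\gamma$ lie in $P\cap H$, contrary to \eqref{thin}.

\emph{Step 2. If $x\in H$ is a vertex, $\beta\in R\cap C_x$ and $x+\beta\in H$, then $\beta\perp U_0$.} Otherwise there is $\gamma\in R_0$ with $\omega(\gamma)\ne0$ and $\langle\beta,\gamma^\vee\rangle\ne0$. By Step 1 and Lemma \ref{step}, both $x+\beta$ and $x+s_\gamma\beta$ lie in $P\cap H$. Their difference is a non-zero multiple of $\gamma$, contrary to \eqref{thin}.

\emph{Step 3. Symmetry of $K$.} Let $x_0$ be a vertex that maximizes $v^0$; it lies in $H$. Every vertex in $H$ is joined to $x_0$ by a path of edges along which $v^0$ does not decrease. By Step 2, all vertices in $H$ therefore have the same orthogonal projection $c$ to $U_0$.

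We claim that
\[
P\cap H=H\cap\bigcap_{x}(x+C_x),
\]
where $x$ runs over the vertices in $H$. Let $y\in H\setminus P$. A segment from a point of $K$ to $y$ stays in $H$. At the point where it leaves $P$, some inequality defining $P$ is an equality and is violated by $y$. The corresponding face meets $H$, so it has a vertex $x\in H$. Then $y\notin x+C_x$, which proves the claim.

By Step 1 and the claim, $P\cap H$ is stable under the maps $y\mapsto c+w(y-c)$ with $w\in W_0$. So is $K=P\cap U$. Averaging over $W_0$, we find that $K$ meets $c+U_1$.

\emph{Step 4. The set $c+U_1$ is a lattice flat.} The flat $U$ meets $x_0+C_{x_0}$. By Lemma \ref{cone} it contains a point $z=x_0+\beta_1+\dots+\beta_r$ with all $\beta_k\in R\cap C_{x_0}$. We have $v^0(\beta_k)\le0$ for all $k$, and $v^0(z)=0$. Hence each $x_0+\beta_k$ lies in $H$, and $\beta_k\perp U_0$ by Step 2. So $z$ also has projection $c$ to $U_0$, and $c+U_1=z+U_1$.

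Steps 3 and 4 give the required contradiction. \qed

\section{Proof of Theorem D}

\subsection{Part (i)}
The first assertion is contained in Lemma \ref{necessary}. Suppose that all cones $C_x$ are saturated, that all edges have length at least $\ell$, and that $P$ is not saturated. Apply Lemma \ref{key}, and let $x$ be a vertex that maximizes $v^0$.

Suppose that $x$ maximizes both $v^+$ and $v^-$. Then $a\le\omega\le b$ on the non-empty set $(x+C_x)\cap U$. This set therefore has no lattice point, although $C_x$ is saturated. So $x$ fails to maximize one of the two forms, and that form increases along some edge at $x$. Since $m^\pm v^\pm$ is integral on roots, the increase is at least $\ell/m$. Consequently
\begin{equation}\label{gap}
1-\frac2m\ \ge\ b-a\ =\ h(v^+)+h(v^-)\ \ge\ h(v^0)+\frac{\ell}{m}.
\end{equation}
As $h(v^0)\ge0$, this gives $\ell\le m-2$, which proves the converse. The last assertion follows because all multiples of $P$ have the same cones, and the edges of $kP$ have length at least $k$.

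\subsection{Part (ii)}
A segment is not saturated, by Lemma \ref{necessary} with $v=0$ and Theorem A. So let $P$ be a polygon.

The one-dimensional lattice flats are the lines $\{\eta=n\}$, where $\eta$ is a ray generator and $n\in\Z$. So $C_x$ is saturated if and only if it contains a lattice point with $\eta=1$ whenever $\eta$ is positive somewhere on $C_x$. Measure angles from the direction of $\eta$. There are two kinds of ray generators.
\begin{itemize}
\item If $\eta$ vanishes on a short root, the roots with $\eta=1$ are at $\pm30^\circ$ and $\pm60^\circ$. The only other root with $\eta>0$ is at $0^\circ$. In this case the condition always holds.
\item If $\eta$ vanishes on a long root, the roots with $\eta=1$ are at $\pm60^\circ$, and they are consecutive lattice points of the line $\{\eta=1\}$. The other roots with $\eta>0$ are a short root at $0^\circ$ and long roots at $\pm30^\circ$. In this case the condition fails exactly when $C_x$ lies between $-30^\circ$ and $30^\circ$.
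\end{itemize}
Thus $C_x$ is saturated unless it is an acute cone with a side along a long root. By part (i), the stated condition is necessary.

Suppose that the condition holds and $P$ is not saturated. Then \eqref{gap} applies with $m=3$ and $\ell=1$. It forces $a=\frac13$, $b=\frac23$, $m^\pm=3$ and $h(v^0)=0$. The flat $U$ is a line, since $K$ has no lattice point. If $v^0\ne0$, then $K=P^{v^0}$ contains a vertex of $P$, which is impossible. So $\eta^-=-\eta^+$, and $1\le\eta^+\le2$ on $P$.

The form $\eta^+$ takes the value $3$ on a root, so it is of the second kind. Each edge of $P$ is parallel to a root on which $\eta^+$ is $0$ or $1$. Hence $P$ is a triangle or a trapezoid (possibly a parallelogram) whose bases are parallel to a long root, and whose other sides meet the bases at $30^\circ$ or $150^\circ$. One of the angles at a longest base is $30^\circ$, a contradiction. \qed

\subsection{Two examples and an open case}
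In Theorem B it is essential to consider all Levi subgroups together. In type $B_4$, let $P$ be the convex hull of the $0/1$-vectors with odd coordinate sum, and let $U=\{\sum x_i=0\}$. The lattice points of $P$ have coordinate sums $1$ and $3$ only, so $P$ is not saturated along $U$. But $2P$ contains $(0,1,1,1)$ and $(2,1,1,1)$, as well as lattice points with sums $2$, $4$ and $6$. So $2P$ is saturated along $U$.

Theorem B does not extend to $G_2$. An equilateral triangle with edges along long roots satisfies (U), but it is not saturated, by Theorem D.

For $F_4$, $E_6$, $E_7$ and $E_8$, condition (U) is necessary by Lemma \ref{necessary}. We do not know whether it is sufficient, nor whether the hypothesis on edge lengths in Theorem D(i) can be removed.

\end{document}
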